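\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Proof that Semistable Reduction for Morphisms on $\mathbb{P}^{n}$ Requires Nontrivial Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and the Statement of the Theorem}

\noindent Fix a field $k$ and integers $n \geq 1$ and $d \geq 2$. A self-map of $\mathbb{P}^{n}$ of degree $d$ is given by $n+1$ forms of degree $d$, and the nonzero tuples of such forms, taken up to scaling, make up a projective space $\mathbb{P}^{N}$. The group $\SL(n+1)$ acts on this space by conjugation. Geometric invariant theory provides an open semistable locus $\Hom_{d}^{n,ss} \subseteq \mathbb{P}^{N}$ and a quotient map $\pi: \Hom_{d}^{n,ss} \to \mathrm{M}_{d}^{n,ss}$ onto a projective variety, both compatible with extension of $k$.

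\medskip Morphisms are stable points for this action \cite{Sil, PST, Lev11}. By \cite[Theorem 1.10]{GIT}, this has the following standard consequence, which is all we need to know about the fibers of $\pi$:

\begin{thm}\label{fiber}Over any algebraically closed extension of $k$, every morphism lies in $\Hom_{d}^{n,ss}$, and the fiber of $\pi$ through it is its conjugacy class.\end{thm}

\medskip Let $C \subseteq \mathrm{M}_{d}^{n,ss}$ be a complete curve. A $\mathbb{P}^{n}$-bundle on a finite cover of $C$ \emph{satisfies semistable reduction} if it carries a family of self-maps whose member on each fiber is semistable and represents the corresponding point of $C$. Levy~\cite{Lev12} asked whether the bundle can always be taken to be trivial, and showed that it cannot. We give a short proof of his theorem, in this form:

\begin{thm}\label{main}For every field $k$, every $n \geq 1$ and every $d \geq 2$, there is a complete curve $C \subseteq \mathrm{M}_{d}^{n,ss}$ such that, even over $\overline{k}$, no complete curve $D \subseteq \Hom_{d}^{n,ss}$ maps onto $C$. The curve $C$ is geometrically irreducible, and its general point is the class of a morphism.\end{thm}

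\begin{rem}On a trivial bundle, a family of semistable self-maps is just a morphism from the base to $\Hom_{d}^{n,ss}$. If the bundle satisfied semistable reduction for $C$, the image of this morphism would be a complete curve mapping onto $C$. So Theorem~\ref{main} says that no trivial bundle, on any finite cover of $C$, satisfies semistable reduction.\end{rem}

\medskip The only earlier proof we know of is that of \cite[Section 4]{Lev12}. It shows that several loci of polynomial maps are closed, reduces to the action of a Borel subgroup, and finds equations for the closure of the orbit of a family. This last step is done in three cases according to the characteristic, first for $n = 1$ and then for higher $n$. The proof ends with the Hilbert--Mumford criterion and a collision of fixed points.

\medskip We keep Levy's idea of using polynomial maps and following their totally invariant point, but we choose a family whose invariant hyperplanes can be written down. Gauss's lemma, applied to these hyperplanes, determines the coordinates in which the family can have semistable reduction. It follows that the coefficients of a complete lift, suitably scaled, have no poles. One argument covers every dimension and characteristic, and it needs neither orbit closures nor the Hilbert--Mumford criterion.

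\medskip Some of the tools come from elsewhere. The last step of Proposition~\ref{local}, which bounds a determinant by means of an invariant, is the argument by which Szpiro, Tepper, and Williams~\cite{STW} show that semistable models have minimal resultant; see \cite{Kol} for hypersurfaces and \cite{Rum, GO} for the converse. Models of a homogeneous lift under $\GL(n+1)$ are studied in~\cite{PS}. The identities in Lemma~\ref{cofactor} are those defining Darboux polynomials and their cofactors, as in~\cite{Cel}. We do not rely on any result of these papers.

\medskip Section~\ref{review} sets up notation for invariants and reduction. Section~\ref{family} constructs $C$ and carries out the local computation, and section~\ref{proof} deduces Theorem~\ref{main}.

\section{A Review of Semistability and Reduction}\label{review}

\noindent From now on $\varphi$ denotes an actual tuple of forms, and $[\varphi]$ its class in $\mathbb{P}^{N}$. For an invertible matrix $A$ we put $\varphi^{A} = A^{-1} \circ \varphi \circ A$. Then for every nonzero scalar $c$,
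\begin{equation}\label{scale}
\varphi^{cA} = c^{d-1}\varphi^{A}.
\end{equation}
By an \emph{invariant} we mean a homogeneous $\SL(n+1)$-invariant polynomial over $k$, of positive degree, in the coefficients of $\varphi$. By definition, $[\varphi]$ is semistable if some invariant is nonzero at $\varphi$. Over an algebraically closed field we can write $A = cS$ with $\det S = 1$ and $c^{n+1} = \det A$. So by~\eqref{scale}, an invariant $I$ of degree $m$ satisfies
\begin{equation}\label{weight}
I(\varphi^{A})^{n+1} = (\det A)^{m(d-1)}\, I(\varphi)^{n+1}.
\end{equation}

\medskip Let $\Omega \supseteq k$ be an algebraically closed field with a non-archimedean absolute value that is trivial on $k$. For a polynomial, tuple or matrix $h$ over $\Omega$, let $\|h\|$ be the largest absolute value of a coefficient, and call $h$ \emph{integral} if $\|h\| \leq 1$. Gauss's lemma states that $\|h_{1}h_{2}\| = \|h_{1}\|\,\|h_{2}\|$ for polynomials $h_{1}, h_{2}$.

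\begin{defn}A tuple $\varphi$ over $\Omega$ has \emph{semistable reduction} if it is integral and its reduction to the residue field is nonzero and semistable. Equivalently, it is integral and $|I(\varphi)| = 1$ for some invariant $I$.\end{defn}

\begin{lem}\label{cofactor}Suppose that $\varphi$ is integral, and that $\ell \circ \varphi = \ell h$ for a nonzero linear form $\ell$ and a polynomial $h$. Then $h$ is integral.\end{lem}

\begin{proof}We have $\|\ell\|\,\|h\| = \|\ell \circ \varphi\| \leq \|\ell\|$.\end{proof}

\section{A Family of Polynomial Maps}\label{family}

\noindent Choose a binary form $g$ over $k$ that factors as
\[
g(X,Y) = \prod_{i=1}^{d}(X - r_{i}Y), \qquad r_{1}, \ldots, r_{d} \in \overline{k} \text{ distinct}.
\]
At least one of $X^{d} - Y^{d}$ and $X^{d} - XY^{d-1}$ will do. Our family is
\[
f_{t} = \bigl(x_{0}x_{1}^{d-1} + g(x_{0}, tx_{1}),\ x_{1}^{d},\ \ldots,\ x_{n}^{d}\bigr).
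\]
These forms have no nontrivial common zero, so every $[f_{t}]$ is a morphism. Let $C$ be the closure of the image of the map $\mathbb{A}^{1} \to \mathrm{M}_{d}^{n,ss}$, $t \mapsto \pi([f_{t}])$. It is complete, geometrically irreducible, and defined over $k$. What remains to be proved concerns $\overline{k}$, so we assume from here on that $k$ is algebraically closed.

\begin{lem}\label{curve}$C$ is a curve.\end{lem}

\begin{proof}We count the fixed points of $[f_{t}]$, without multiplicity. On the hyperplane $x_{1} = 0$ it is the $d$th power map, which has finitely many fixed points and does not depend on $t$. In the chart $x_{1} = 1$, the fixed points are the solutions of $g(x_{0}, t) = 0$ and $x_{j}^{d} = x_{j}$ for $j \geq 2$. The first equation has one root for $t = 0$ and $d$ roots for $t = 1$. Hence $[f_{0}]$ and $[f_{1}]$ are not conjugate, and by Theorem~\ref{fiber}, $C$ is not a point.\end{proof}

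\medskip Let $e = (1, 0, \ldots, 0)$, regarded as a column vector, and let $\Omega$ be as in section~\ref{review}.

\begin{prop}\label{local}Let $t \in \Omega$ and $A \in \GL(n+1, \Omega)$. If $\varphi = f_{t}^{A}$ has semistable reduction, then the vector $A^{-1}e$ is integral.\end{prop}

\begin{proof}Let $y_{0}, \ldots, y_{n}$ be the rows of $A$, viewed as linear forms. They are linearly independent, so the forms $\ell_{i} = y_{0} - r_{i}ty_{1}$ are nonzero. The equation $A \circ \varphi = f_{t} \circ A$ gives
\[
y_{j} \circ \varphi = y_{j} \cdot y_{j}^{d-1} \quad (1 \leq j \leq n), \qquad
\ell_{i} \circ \varphi = \ell_{i} \cdot \Bigl(y_{1}^{d-1} + \prod_{j \neq i}\ell_{j}\Bigr) \quad (1 \leq i \leq d).
\]
By Lemma~\ref{cofactor}, the forms $y_{1}^{d-1}, \ldots, y_{n}^{d-1}$ are integral, and then so are the $d$ products $\prod_{j \neq i}\ell_{j}$.

\medskip The $d$ binary forms $\prod_{j \neq i}(X - r_{j}Y)$ are linearly independent, since only the $i$th is nonzero at $(r_{i}, 1)$. So their span over $k$ contains every binary form of degree $d-1$, in particular $X^{d-1}$ and $Y^{d-1}$. Substituting $(X, Y) = (y_{0}, ty_{1})$, we see that $y_{0}^{d-1}$ and $(ty_{1})^{d-1}$ are integral. By Gauss's lemma,
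\begin{equation}\label{rows}
y_{0},\ y_{1},\ \ldots,\ y_{n} \text{ and } ty_{1} \text{ are integral.}
\end{equation}

\medskip Put $s = 1$ if $|t| \leq 1$ and $s = t$ otherwise, and let $T = \diag(1, s, 1, \ldots, 1)$. The matrix $B = TA$ is integral by~\eqref{rows}. Moreover $\varphi = F^{B}$, where
\[
F = T \circ f_{t} \circ T^{-1} = \bigl(s^{1-d}x_{0}x_{1}^{d-1} + g(x_{0}, ts^{-1}x_{1}),\ s^{1-d}x_{1}^{d},\ x_{2}^{d},\ \ldots,\ x_{n}^{d}\bigr)
\]
is integral too. Take an invariant $I$, of degree $m$, with $|I(\varphi)| = 1$. By~\eqref{weight},
\[
1 = |\det B|^{m(d-1)}\,|I(F)|^{n+1}.
\]
Neither factor exceeds $1$, so $|\det B| = 1$. Therefore $B^{-1}$ is integral, and so is $B^{-1}e = A^{-1}e$.\end{proof}

\section{The Nonexistence of a Complete Lift}\label{proof}

\noindent In view of Lemma~\ref{curve}, Theorem~\ref{main} comes down to the following:

\begin{thm}No complete curve $D \subseteq \Hom_{d}^{n,ss}$ maps onto the curve $C$ of section~\ref{family}.\end{thm}

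\begin{proof}Suppose that $D$ does. Passing to a component, we may take $D$ to be reduced and irreducible. Let $\Omega$ be an algebraic closure of $k(D)$, and let $\eta \in D(\Omega)$ be the generic point. Then $\pi(\eta)$ lies over the generic point of $C$, so it equals $\pi([f_{t}])$ for some $t \in \Omega$. By Theorem~\ref{fiber}, $\eta = [f_{t}^{A}]$ for some $A \in \GL(n+1, \Omega)$. Multiply $A$ by a scalar so that some coordinate of $A^{-1}e$ equals $1$, and then set $\varphi = f_{t}^{A}$. By~\eqref{scale}, we still have $\eta = [\varphi]$.

\medskip Since $D$ is not a point, some coefficient $z$ of $\varphi$ is not in $k$. Then $z$ is transcendental over $k$, and $\Omega$ is algebraic over $k(z)$. Extend to $\Omega$ the absolute value of $k(z)$ at $z = \infty$. It is trivial on $k$, and $\|\varphi\| \geq |z| > 1$. Choose $c \in \Omega$ such that $c^{1-d}$ is a coefficient of $\varphi$ of largest absolute value. Then $|c| < 1$, and
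\[
\psi = c^{d-1}\varphi = f_{t}^{cA}
\]
has $\|\psi\| = 1$.

\medskip Being complete, $D$ is closed in $\mathbb{P}^{N}$, so it is cut out by homogeneous equations over $k$. These hold for $\psi$, hence also for its reduction, which is nonzero. The reduction therefore gives a point of $D \subseteq \Hom_{d}^{n,ss}$; that is, $\psi$ has semistable reduction. By Proposition~\ref{local}, the vector $(cA)^{-1}e$ is integral. But one of its coordinates is $c^{-1}$, and $|c^{-1}| > 1$. This is a contradiction.\end{proof}

\begin{rem}For $n = 1$ and $d = 2$, the $f_{t}$ are quadratic polynomials, so $C$ is the polynomial curve treated in \cite[Section 3]{Lev12}.\end{rem}

\begin{thebibliography}{99}

\bibitem{Cel} E.~Celledoni, C.~Evripidou, D.~McLaren, B.~Owren, R.~Quispel, and B.~Tapley, \emph{Detecting and determining preserved measures and integrals of birational maps}, arXiv:1902.04685.

\bibitem{GO} R.~Gotou and Y.~Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, arXiv:2604.25659.

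\bibitem{Kol} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

\bibitem{Lev11} A.~Levy, \emph{The space of morphisms on projective space}, Acta Arith. \textbf{146} (2011), 13--31.

\bibitem{Lev12} A.~Levy, \emph{The semistable reduction problem for the space of morphisms on $\mathbb{P}^{n}$}, Algebra Number Theory \textbf{6} (2012), 1483--1501; arXiv:1104.4517.

\bibitem{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem{PS} C.~Petsche and B.~Stout, \emph{Global minimal models for endomorphisms of projective space}, arXiv:1303.5783.

\bibitem{PST} C.~Petsche, L.~Szpiro, and M.~Tepper, \emph{Isotriviality is equivalent to potential good reduction for endomorphisms of $\mathbb{P}^{N}$ over function fields}, J. Algebra \textbf{322} (2009), 3345--3365.

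\bibitem{Rum} R.~Rumely, \emph{The geometry of the minimal resultant locus}, arXiv:1402.6017.

\bibitem{Sil} J.~H. Silverman, \emph{The space of rational maps on $\mathbb{P}^{1}$}, Duke Math. J. \textbf{94} (1998), 41--77.

\bibitem{STW} L.~Szpiro, M.~Tepper, and P.~Williams, \emph{Semi-stable reduction implies minimality of the resultant}, J. Algebra \textbf{397} (2014), 489--498; arXiv:1212.3391.

\end{thebibliography}

\end{document}
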